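\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\R{{\bf R}}\def\C{{\bf C}}\def\P{{\bf P}}
\def\cO{\mathscr{O}}\def\cL{\mathscr{L}}\def\cE{\mathscr{E}}
\def\cX{\mathscr{X}}\def\cY{\mathscr{Y}}
\def\hk{hyper-K\"ahler}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\disc}{disc}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{ques}[lemm]{Question}
\newtheorem{exam}[lemm]{Example}

\title[Complete families of Lagrangian fibrations]{Complete families of Lagrangian fibrations and reducible fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

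\begin{document}

\begin{abstract}
We prove that a complete family of polarized \hk\ manifolds with Lagrangian fibrations is isotrivial as soon as the relative Picard number of the fibrations is constant, for instance if all their fibers are irreducible. More precisely, the corresponding period spaces are quasi-affine. This extends results of Borcherds, Katzarkov, Pantev, and Shepherd-Barron on K3 surfaces to Lagrangian fibrations of any dimension and any deformation type. It follows that every Lagrangian fibration deforms to one of relative Picard number at least $b_2-5$, hence to one with a reducible fiber when $b_2\ge7$.

The proof has two steps. We embed a family of fibrations into a larger, nonholomorphic, family, whose monodromy forces many intersection numbers to vanish. The Riemann--Roch theorem for the line bundle defining the fibrations then shows that the Hodge bundle is numerically trivial.
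\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties are complex. By a \hk\ manifold, we mean a compact simply connected K\"ahler manifold $X$ whose space of holomorphic $2$-forms is spanned by a symplectic form. We write $2n$ for its dimension and $q$ for its Beauville--Bogomolov--Fujiki form.

Borcherds, Katzarkov, Pantev, and Shepherd-Barron proved in \cite{bkps} that a complete family of K3 surfaces with constant Picard number is isotrivial, and left open what happens in higher dimensions. Oguiso extended this statement to \hk\ manifolds by a local argument: in a nontrivial family, the Picard number jumps on a dense set (\cite{og}).

The results of \cite{bkps} are however finer, in a way that no local argument can detect. They show that a jump must occur on one fixed algebraic divisor of the moduli space, whose complement is quasi-affine. This divisor has a geometric meaning. For example, by \cite[Theorem~1.2]{bkps}, a complete nonisotrivial family of polarized K3 surfaces has a member $(\Sigma,H)$ carrying a divisor class $F$ with
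\[
-2\le F^2-\frac{(F\cdot H)^2}{H^2}<0\qquad\text{and}\qquad 0\le F\cdot H\le \frac12H^2 .
\]
Both $F$ and $H-F$ are then effective, so some curve in $|H|$ is not integral. The curves in $|H|$ index the fibers of the Beauville--Mukai Lagrangian fibration, and we consider the same problem for an arbitrary Lagrangian fibration.

\begin{ques}\label{q}
Does every complete nonisotrivial family of polarized Lagrangian fibrations have a member with a reducible fiber? Can every Lagrangian fibration be deformed so as to acquire a reducible fiber?
\end{ques}

The divisor of \cite{bkps} is cut out by an automorphic form which is constructed from an embedding of lattices, and it is interpreted using the Riemann--Roch theorem on the surface. For a \hk\ manifold of unknown deformation type, we know neither the lattice nor which classes are represented by curves. We nevertheless answer the first question in general, and the second one when $b_2\ge7$, a condition satisfied by all known examples.

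Given a Lagrangian fibration $f\colon X\to B$, we denote by $\rho(f)$ its \emph{relative Picard number}: the dimension of the subspace of $H_2(X,\Q)$ spanned by the curves that $f$ contracts. One has $1\le\rho(f)\le b_2(X)-3$. The \emph{class} of $f$ is the primitive nef class $l\in H^2(X,\Z)$ proportional to the pullback of an ample class. A \emph{family of Lagrangian fibrations} is a smooth proper family $\pi\colon\cX\to Z$ of \hk\ manifolds over a connected complex manifold, with a section of $R^2\pi_*\Z$ whose value at each $z\in Z$ is the class of a Lagrangian fibration $f_z$. Two fibrations are \emph{deformations} of each other if they are connected by a chain of such families.

\begin{theo}\label{thm:family}
Let $\pi\colon\cX\to Z$ be a family of Lagrangian fibrations such that $\rho(f_z)$ is independent of $z$. Then
\[
c_1(\pi_*\Omega^2_{\cX/Z})=0\quad\text{in }H^2(Z,\Q).
\]
If in addition $Z$ is compact and $\pi$ has a relatively ample line bundle, all the fibers of $\pi$ are isomorphic.
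\end{theo}

No assumption is made on the Picard numbers of the fibers of $\pi$. Unlike them, $\rho(f_z)$ jumps only on a closed analytic subset of $Z$.

\begin{coro}\label{cor:irr}
A complete family of polarized Lagrangian fibrations, all of whose fibers are irreducible, is isotrivial.
\end{coro}

\begin{theo}\label{thm:defo}
Every Lagrangian fibration on a \hk\ manifold $X$ has a projective deformation $f'$ with
\[
\rho(f')\ge b_2(X)-5.
\]
If $b_2(X)\ge7$, the fibration $f'$ has a reducible fiber.
\end{theo}

Both theorems follow from a statement about period spaces. Fix a component of the moduli space of marked \hk\ manifolds, with lattice $\Lambda$ of rank at least $5$, monodromy group $\Mon\subset O(\Lambda)$, and set of primitive MBM classes $\Delta\subset\Lambda$ (these are the classes that define the walls of the K\"ahler cones; see Section~\ref{sec:periods}). Let $S\subset\Lambda_\Q$ be a nondegenerate subspace of signature $(1,\dim(S)-1)$ that contains a primitive isotropic class $l\in\Lambda$. Set
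\[
T\coloneqq S^\perp,\qquad \Delta_l\coloneqq\Delta\cap l^\perp .
\]
Let $D$ be one of the two components of $\{\sigma\in\P(T_\C)\mid q(\sigma)=0,\ q(\sigma,\bar\sigma)>0\}$, and let $G\subset\SO(T)$ be a neat arithmetic subgroup whose elements, extended by the identity on $S$, belong to $\Mon$. We set
\begin{equation}\label{defY}
D^\circ\coloneqq D\smallsetminus\bigcup_{\delta\in\Delta_l\smallsetminus S}\delta^\perp,\qquad Y\coloneqq G\backslash D^\circ,
\end{equation}
and denote by $\lambda$ the tautological (Hodge) line bundle on $G\backslash D$.

\begin{theo}\label{thm:qa}
The space $Y$ is a quasi-affine variety and $c_1(\lambda)=0$ in $H^2(Y,\Q)$. If $\dim(D)\ge3$, there is a meromorphic modular form of positive weight for $G$ with neither zeros nor poles in $D^\circ$.
\end{theo}

Besides \cite{bkps}, the closest earlier results are the quasi-affineness of the moduli space of Enriques surfaces, due to Borcherds (\cite{bor}), and that of many moduli spaces of K3 surfaces with an involution (\cite[Theorem~9.16]{my}). Pappas gave in \cite{pap} another proof of Borcherds' theorem, and the idea of obtaining quasi-affineness from the Grothendieck--Riemann--Roch theorem is his.

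Here is how Theorem~\ref{thm:qa} is proved. Up to finite automorphism groups, there is a family $p\colon\cX\to Y$ of Lagrangian fibrations over $\P^n$. Let $\cL$ be the pullback of $\cO_{\P^n}(1)$, normalized so that $\det(p_*\cL)$ is trivial.
\begin{itemize}
\item In Section~\ref{sec:twist}, we extend $p$ to a differentiable family over a bundle of real tori on $Y$. This is possible precisely because the hyperplanes in~\eqref{defY} were removed. The monodromy along the tori is unipotent, and an argument in Lie algebra cohomology turns this into the vanishing of many intersection numbers on $\cX$.
\item In Section~\ref{sec:grr}, we deduce that $Rp_*\cL$ and $Rp_*\cO_\cX$ have the same first Chern class. The former class is $0$ and the latter is $-\binom{n+1}{2}c_1(\lambda)$.
\end{itemize}
The translation between the hyperplanes~\eqref{defY} and curves in the fibers is made in Section~\ref{sec:curves}, and the theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:further} deals with the cases $b_2\in\{5,6\}$, where our answer to the second part of Question~\ref{q} is incomplete, and with families that are not assumed to be fibered.

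\section{Review of periods and Lagrangian fibrations}

We collect here the known results that we need, on K\"ahler classes in Section~\ref{sec:periods} and on fibrations in Section~\ref{sec:fib}. We use $q$ to identify $H_2(X,\Q)$ with $H^2(X,\Q)$.

\subsection{Periods and K\"ahler classes}\label{sec:periods}

Let $\mathfrak M$ be a connected component of the moduli space of marked \hk\ manifolds, with lattice $\Lambda$. We omit the markings from the notation. The stabilizer $\Mon$ of $\mathfrak M$ has finite index in $O(\Lambda)$ (\cite{ver}).

If $X\in\mathfrak M$ has symplectic form $\sigma$ and K\"ahler class $\kappa$, the triple $(\operatorname{Re}\sigma,\operatorname{Im}\sigma,\kappa)$ orients the positive $3$-spaces of $\Lambda_\R$, and this orientation depends only on $\mathfrak M$. Let $\Omega$ be the manifold of pairs $(\sigma,\kappa)\in\P(\Lambda_\C)\times\Lambda_\R$ that satisfy
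\[
q(\sigma)=q(\sigma,\kappa)=0,\qquad q(\sigma,\bar\sigma)>0,\qquad q(\kappa)>0
\]
and define this orientation. Let $\Delta\subset\Lambda$ be the set of primitive MBM classes (\cite{av1}); it is $\Mon$-invariant and its elements have negative square. The \emph{wall} of $\delta\in\Delta$ is the set of pairs $(\sigma,\kappa)$ with $q(\delta,\sigma)=q(\delta,\kappa)=0$. We let $\Omega^\circ\subset\Omega$ be the complement of the walls.

We use the global Torelli theorem in the following form (\cite{ver}, \cite[Theorem~5.16]{mar}, \cite{av1}, \cite{av2}).

\begin{theo}[Verbitsky, Markman, Amerik--Verbitsky]\label{thm:torelli}
The map $(X,\kappa)\mapsto(H^{2,0}(X),\kappa)$ is a bijection from the set of pairs consisting of $X\in\mathfrak M$ and a K\"ahler class $\kappa$ on $X$ onto $\Omega^\circ$.
\end{theo}

By the local Torelli theorem and the openness of the K\"ahler condition, this bijection is a diffeomorphism. In particular, if $t\mapsto(\sigma,\kappa_t)$ is a path in $\Omega^\circ$ with $\sigma$ fixed, all the $\kappa_t$ are K\"ahler classes on the same marked manifold.

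Unless otherwise stated, we assume from now on that $\Lambda$ has rank at least $5$. By \cite[Section~3.2]{av3}, there is then a constant $C>0$ such that
\begin{equation}\label{bound}
\forall\delta\in\Delta\qquad -C\le q(\delta)<0 .
\end{equation}
Consequently, the walls form a locally finite family in $\Omega$.

Finally, a real $(1,1)$-class in the positive cone is K\"ahler if and only if it has positive degree on every rational curve (\cite{huyk}, \cite{bou}).

\subsection{Lagrangian fibrations}\label{sec:fib}

If $l\in H^2(X,\Z)$ is isotropic, the Fujiki relation gives a positive constant $c$ such that
\begin{equation}\label{fuj}
\forall\alpha\in H^2(X,\R)\qquad\int_Xl^n\alpha^n=c\,q(l,\alpha)^n .
\end{equation}

A Lagrangian fibration is a surjective morphism $f\colon X\to B$ with connected fibers onto a normal projective variety with $0<\dim(B)<2n$. Its class $l$ is isotropic and its fibers have pure dimension $n$ (\cite{mat1}). A smooth fiber $F$ is an abelian variety and the kernel of $H^2(X,\Q)\to H^2(F,\Q)$ is $l^\perp$ (\cite[Lemma~2.2]{mat3}; see also \cite[Section~3]{dhmv}).

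We rely on two recent theorems.
\begin{enumerate}
\item[(SYZ)] Every primitive nef isotropic class in $\NS(X)$ is the class of a Lagrangian fibration (\cite[Theorem~1.2]{em}, \cite{oa1}).
\item[(Base)] The base of a Lagrangian fibration on a projective \hk\ manifold is $\P^n$ (\cite{oa2}; see also \cite{kim}).
\end{enumerate}
For the known deformation types, both statements are older (see \cite[Theorem~1.3]{dhmv} and the references there).

Let $f\colon X\to\P^n$ be a Lagrangian fibration with $X$ projective, and set $L\coloneqq f^*\cO_{\P^n}(1)$. One has $R^if_*L\simeq\Omega^i_{\P^n}(1)$ by \cite[Theorem~1.3]{mat2}, and this sheaf has no cohomology when $i>0$. As in \cite[Section~5.1]{dhmv}, we obtain
\begin{equation}\label{cohL}
h^0(X,L)=n+1,\qquad H^i(X,L)=0\quad\text{for }i>0 .
\end{equation}

\section{Curves in the fibers}\label{sec:curves}

We fix a primitive isotropic class $l\in\Lambda$. The aim of this section is to read the relative Picard number of a fibration with class $l$ from its period.

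\subsection{K\"ahler classes close to $l$}

We set
\[
\Omega_l\coloneqq\{(\sigma,\kappa)\in\Omega\mid q(\sigma,l)=0,\ q(\kappa,l)=1,\ q(\kappa)>C\},\qquad\Omega_l^\circ\coloneqq\Omega_l\cap\Omega^\circ .
\]
Estimates similar to the first one below are used in \cite[Section~5]{em}, where they are attributed to Odaka and Oshima.

\begin{lemm}\label{lem:cusp}
\textup{(a)} If the wall of $\delta\in\Delta$ meets $\Omega_l$, then $\delta\in\Delta_l$.

\textup{(b)} A marked manifold $X\in\mathfrak M$ has a Lagrangian fibration with class $l$ if and only if it comes from a point of $\Omega_l^\circ$. All these fibrations are deformations of one another.
\end{lemm}

\begin{proof}
Let $(\sigma,\kappa)\in\Omega_l$ be on the wall of $\delta$. Both $\delta$ and $l'\coloneqq l-\kappa/q(\kappa)$ lie in the negative definite space $\Lambda_\R\cap\sigma^\perp\cap\kappa^\perp$, and $q(l')=-1/q(\kappa)$. By the Cauchy--Schwarz inequality and~\eqref{bound},
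\[
q(\delta,l)^2=q(\delta,l')^2\le C/q(\kappa)<1 .
\]
The integer $q(\delta,l)$ is therefore zero, which proves (a).

If $(\sigma,\kappa)\in\Omega_l^\circ$, then $(\sigma,\kappa+tl)\in\Omega_l^\circ$ for all $t\ge0$, by (a). These classes are K\"ahler on the same manifold, so $l$ is nef and (SYZ) applies. Conversely, if $l$ is nef on $X$ and $\kappa$ is a K\"ahler class scaled so that $q(\kappa,l)=1$, the K\"ahler class $\kappa+tl$ defines a point of $\Omega^\circ_l$ for $t\gg0$.

The manifold $\Omega_l$ is connected: the classes $\kappa$ form a connected set and, for given $\kappa$, the orientation selects one component of the period domain of $\{l,\kappa\}^\perp$. The walls cut on $\Omega_l$ a locally finite family of submanifolds of real codimension $3$, so $\Omega_l^\circ$ is connected. Its image in $\mathfrak M$ is a connected open subset of the smooth hypersurface where $l$ is of type $(1,1)$. This proves (b).
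\end{proof}

\subsection{The relative Picard number}

Let $f\colon X\to B$ be a Lagrangian fibration with class $l$. We denote by $V(f)\subset\NS(X)_\Q\cap l^\perp$ the span of the classes of the curves contracted by $f$, so that $\rho(f)=\dim V(f)$. The class of a curve in a smooth fiber is nonzero and orthogonal to $l^\perp$, hence $l\in V(f)$. The form $q$ is negative semidefinite on $V(f)$, with kernel $\Q l$.

\begin{lemm}\label{lem:V}
The space $V(f)$ is spanned by $l$ and the classes $\delta\in\Delta_l$ that are of type $(1,1)$ on $X$.
\end{lemm}

\begin{proof}
Let $V'$ be the span of these classes. Both spaces contain $l$, so it is enough to show that a class $v\in H^{1,1}(X,\R)\cap l^\perp$ is orthogonal to one of them if and only if it is orthogonal to the other. Let $\sigma$ be the period of $X$, fix a K\"ahler class $\kappa$ with $q(\kappa,l)=1$, and set $\kappa_{s,t}\coloneqq\kappa+sv+tl$. For $s$ in a given bounded interval and $t\gg0$, we have $(\sigma,\kappa_{s,t})\in\Omega_l$. By Lemma~\ref{lem:cusp}(a), this pair is on a wall if and only if $q(\delta,\kappa+sv)=0$ for some $\delta\in\Delta_l$ of type $(1,1)$.

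Assume $v\perp V'$. No wall is ever met, so for each $s\in\R$, the class $\kappa_{s,t}$ is K\"ahler for $t\gg0$. If a curve $\Gamma$ is contracted by $f$, we get $(\kappa+sv)\cdot\Gamma>0$ for all $s$, hence $v\cdot\Gamma=0$.

Assume now that $v$ is orthogonal to $V(f)$ but not to $V'$. After possibly changing the sign of $v$, there is a smallest $s>0$ for which a wall is met. For $t\gg0$, the class $\kappa_{s,t}$ is nef, and $\kappa_{s,t}+l$ is in the positive cone but is not K\"ahler. There is thus a rational curve $\Gamma$ with $(\kappa_{s,t}+l)\cdot\Gamma\le0$. Both summands are nef, so both have degree $0$ on $\Gamma$. It follows that $\Gamma$ is contracted by $f$, hence $v\cdot\Gamma=0$, hence $\kappa\cdot\Gamma=0$. This is impossible.
\end{proof}

\begin{lemm}\label{lem:irr}
If $X$ is projective and all the fibers of $f$ are irreducible, $\rho(f)=1$.
\end{lemm}

\begin{proof}
The base is $\P^n$, so $f$ is flat and the class of any fiber $F$, with its reduced structure, is a multiple of $l^n$. Let $\omega$ be an ample class and let $\alpha\in\NS(X)\cap l^\perp$. By~\eqref{fuj}, the number $\int_F(\omega+s\alpha)^n$ is independent of $s$. Therefore $\int_F\omega^{n-1}\alpha=0$ and, if $n\ge2$, also $\int_F\omega^{n-2}\alpha^2=0$. On an integral projective variety, these equalities imply that $\alpha$ is numerically trivial (\cite[Theorem~9.6.3]{kl}). So $V(f)$ is orthogonal to $\NS(X)\cap l^\perp$. Since $q$ is nondegenerate on $\NS(X)$, we get $V(f)=\Q l$.
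\end{proof}

\section{Vanishing of intersection numbers}\label{sec:twist}

In this section and the next, $S$, $l$, $T$, $D$, $G$, and $Y$ are as in Theorem~\ref{thm:qa}. Complex conjugation exchanges the two choices of $D$, so we may assume that $(\sigma,\kappa)\in\Omega$ whenever $\sigma\in D$ and $\kappa\in S_\R$ satisfies $q(\kappa)>0$ and $q(\kappa,l)>0$. We construct a family over a torus bundle $Y^+\to Y$ and use it to prove Proposition~\ref{prop:van}.

\subsection{A family over a torus bundle}\label{sec:constr}

The space $(S\cap l^\perp)/\Q l$ is negative definite, so by~\eqref{bound}, the set $\Delta_l\cap S$ is finite modulo $\Z l$. None of its elements is proportional to $l$. We can therefore choose $m\in S$ with $q(l,m)=1$ and $q(\delta,m)\notin\Z$ for all $\delta\in\Delta_l\cap S$. After subtracting a multiple of $l$, we have
\begin{equation}\label{defm}
q(l)=q(m)=0,\qquad q(l,m)=1,\qquad q(\delta,m)\ne0\ \text{ for all }\delta\in\Delta_l\cap S .
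\end{equation}
We fix an integer $t$ with $2t>C$ and set $\kappa\coloneqq m+tl$.

For $u\in T_\R$, the Eichler transvection
\[
E_u(v)\coloneqq v+q(v,l)u-q(v,u)l-\tfrac12q(u)q(v,l)l
\]
is an isometry of $\Lambda_\R$ that fixes $S\cap l^\perp$ pointwise. One has $E_uE_{u'}=E_{u+u'}$ and $gE_ug^{-1}=E_{gu}$ for $g\in\SO(T_\R)$, so that the group
\[
P\coloneqq T_\R\rtimes\SO(T_\R)
\]
acts on $\Lambda_\R$. Since $\Mon$ has finite index in $O(\Lambda)$, the group $N\coloneqq\{u\in T\mid E_u\in\Mon\}$ is a lattice in $T_\R$. It is stable under $G$, and $N\rtimes G\subset\Mon$.

\begin{lemm}\label{lem:nowall}
For all $\sigma\in D^\circ$ and all $u\in T_\R$, one has $(E_u\sigma,E_u\kappa)\in\Omega_l^\circ$.
\end{lemm}

\begin{proof}
The pair is in $\Omega_l$, because $E_u$ fixes $l$ and lies in the identity component of $O(\Lambda_\R)$. Suppose it is on the wall of $\delta$. Then $\delta\in\Delta_l$ by Lemma~\ref{lem:cusp}(a). Since $E_u\sigma=\sigma-q(\sigma,u)l$, we get $q(\delta,\sigma)=0$, hence $\delta\in S$ by the definition of $D^\circ$. But then $E_u$ fixes $\delta$, and $0=q(\delta,E_u\kappa)=q(\delta,m)$, contradicting~\eqref{defm}.
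\end{proof}

By Theorem~\ref{thm:torelli}, we obtain a differentiable map $D^\circ\times T_\R\to\mathfrak M$, which is holomorphic on $D^\circ\times\{0\}$. It is equivariant under $N\rtimes G$, where $N$ acts by translations on $T_\R$ and $G$ acts diagonally. The manifold
\[
Y^+\coloneqq(N\rtimes G)\backslash(D^\circ\times T_\R)
\]
is a flat bundle of compact tori over $Y$, and we identify $Y$ with its zero section. Any representation $W$ of $P$ defines a local system on $Y^+$, which we also denote by $W$.

Pulling back Kuranishi families, we get families of \hk\ manifolds over small open subsets of $Y^+$, whose second cohomology is identified with the local system $\Lambda_\R$. Any two of them are locally isomorphic, compatibly with these identifications. The isomorphisms are unique up to the group of automorphisms of a fiber that act trivially on $H^2$; this group is finite and locally constant in families (\cite[Proposition~9.1]{huy}, \cite[Theorem~2.1]{ht}). Taking all these isomorphisms as changes of charts, we obtain a (possibly ineffective) orbifold $\cY^+$, with underlying manifold $Y^+$, and a fiber bundle
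\[
p\colon\cX^+\longrightarrow\cY^+\qquad\text{with}\qquad R^1p_*\R=0,\quad R^2p_*\R=\Lambda_\R .
\]
Its restriction $p\colon\cX\to\cY$ over $Y$ is a holomorphic family. The vertical tangent bundle $T_p$ is a complex vector bundle on $\cX^+$.

We only use de Rham cohomology with real coefficients. The orbifolds $\cY^+$ and $\cY$ then have the same cohomology as $Y^+$ and $Y$, with values in any local system $W$ as above. Chern forms, integration along the fibers $p_*$, and the Leray spectral sequence are available as for manifolds.

\subsection{Cohomology of the torus bundle}

The next lemma is an elementary instance of the computation of the cohomology of parabolic subgroups by means of Lie algebra cohomology, which goes back to Nomizu (\cite{nom}) and Kostant (\cite{kos}).

\begin{lemm}\label{lem:kostant}
Let $W$ be a finite-dimensional real algebraic representation of $P$ and let $W_0\subset W$ be the subspace of vectors fixed by $T_\R$. The image of the restriction $H^i(Y^+,W)\to H^i(Y,W)$ is contained in the image of $H^i(Y,W_0)$.
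\end{lemm}

\begin{proof}
The groups $H^\bullet(Y^+,W)$ are computed by the complex $A(W)$ of $W$-valued forms on $D^\circ\times T_\R$ that are equivariant under $N\rtimes G$. Let $K(W)$ be the subcomplex of forms that are equivariant under $T_\R\rtimes G$.

We claim that $K(W)\to A(W)$ is a quasi-isomorphism. Both complexes are exact functors of $W$, and $T_\R$ acts unipotently. By the five lemma, we may assume that $T_\R$ acts trivially on $W$. Then $K(W)$ consists of the forms that are invariant under translations along the tori. Over a small ball in $Y$, these forms compute the cohomology, as one sees by averaging over the torus. Since both complexes are the global sections of complexes of fine sheaves on $Y$, the claim follows.

A class in $H^i(Y^+,W)$ is thus represented by a closed form
\[
\omega=E_u\cdot(\omega_0+\omega_1+\dots+\omega_i),
\]
where $\omega_j$ is an $(i-j)$-form on $Y$ with values in $\bigwedge^jT_\R^\vee\otimes W$, the elements of $T_\R^\vee$ being viewed as constant $1$-forms on $T_\R$. The restriction of $\omega$ to $Y$ is $\omega_0$. Let $\partial\colon W\to T_\R^\vee\otimes W$ be the derivative of the action of $T_\R$. The components of degrees $0$ and $1$ along $T_\R$ of the equation $d\omega=0$ read
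\begin{equation}\label{closed}
d\omega_0=0,\qquad\partial\omega_0=\pm d\omega_1 .
\end{equation}

The map $\partial$ is $\SO(T_\R)$-equivariant and its kernel is $W_0$. Since $\SO(T_\R)$ is reductive, there are an equivariant decomposition $W=W_0\oplus W_1$ and an equivariant map $r\colon T_\R^\vee\otimes W\to W_1$ such that $r\partial$ is the projection onto $W_1$. Applying $r$ to~\eqref{closed}, we see that the $W_1$-component of $\omega_0$ is exact.
\end{proof}

We will apply this lemma to spaces of polynomials on $\Lambda_\R$.

\begin{lemm}\label{lem:poly}
Let $Q\in\Sym^j\Lambda_\R^\vee$ be invariant under all the $E_u$, and write
\[
Q(xl+ym)=\sum_{a+b=j}Q_{ab}\,x^ay^b .
\]
Then $Q_{ab}=0$ whenever $a>b$.
\end{lemm}

\begin{proof}
Choose $u\in T_\R$ with $q(u)=2$. For $y\ne0$, the transvection $E_{-zu/y}$ maps $zu+ym$ to $(z^2/y)l+ym$. Therefore,
\[
Q(zu+ym)=\sum_{a+b=j}Q_{ab}\,z^{2a}y^{b-a}.
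\]
The left side is a polynomial in $y$ and $z$, so no negative power of $y$ occurs on the right.
\end{proof}

\subsection{Intersection numbers}

We now come to the main result of this section. Fiber integrals of the kind considered here were studied on moduli spaces of \hk\ manifolds by Bergeron and Li (\cite{bl}), also by means of cohomology with values in local systems.

\begin{prop}\label{prop:van}
There are classes $\tilde l,\tilde m\in H^2(\cX,\R)$, which restrict to $l$ and $m$ on the fibers of $p$, with the following property. If $a>b\ge0$ and $\gamma\in H^{2(2n+1-a-b)}(\cX,\R)$ is a polynomial in the Chern classes of $T_p$, then
\[
p_*(\tilde l^{\,a}\,\tilde m^b\,\gamma)=0\quad\text{in }H^2(Y,\R).
\]
\end{prop}

\begin{proof}
Consider the Leray spectral sequence of $p\colon\cX^+\to\cY^+$ for the local system $p^*\Lambda_\R^\vee$. The identity of $\Lambda_\R$ is an element of
\[
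E_2^{0,2}=H^0(Y^+,\Lambda_\R^\vee\otimes\Lambda_\R).
\]
Since $R^1p_*\R=0$, the only obstruction to lifting it to $\cX^+$ is its image under $d_3$. This obstruction lies in the kernel of $p^*\colon H^3(Y^+,\Lambda_\R^\vee)\to H^3(\cX^+,p^*\Lambda_\R^\vee)$. But $p^*$ is injective, because the fibers have Todd genus $n+1$ and therefore
\[
p_*\bigl(\td_{2n}(T_p)\cdot p^*\alpha\bigr)=(n+1)\alpha .
\]
So there is a class $\xi\in H^2(\cX^+,p^*\Lambda_\R^\vee)$ that restricts to the identity on each fiber. The group $G$ fixes $l$ and $m$, so these vectors are sections of $\Lambda_\R$ over $Y$. We define $\tilde l$ and $\tilde m$ by evaluating $\xi\vert_{\cX}$ on them.

Set $j\coloneqq a+b$ and $W\coloneqq\Sym^j\Lambda_\R^\vee$. The class $\gamma$ is defined on $\cX^+$, so we can form
\[
\theta\coloneqq p_*(\xi^j\gamma)\in H^2(Y^+,W).
\]
For $x,y\in\R$, the value of $\theta\vert_Y$ at the section $xl+ym$ is $p_*((x\tilde l+y\tilde m)^j\gamma)$. The $G$-invariant linear form $Q\mapsto Q_{ab}$ on $W$ therefore maps $\theta\vert_Y$ to $\binom ja\,p_*(\tilde l^{\,a}\tilde m^b\gamma)$. By Lemma~\ref{lem:poly}, this linear form vanishes on $W_0$, and by Lemma~\ref{lem:kostant}, the class $\theta\vert_Y$ comes from $H^2(Y,W_0)$. This proves the proposition.
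\end{proof}

\section{The Hodge bundle}\label{sec:grr}

We keep the holomorphic family $p\colon\cX\to\cY$ of Section~\ref{sec:constr}. We first construct the line bundle that defines the fibrations, and then apply the Riemann--Roch theorem to it.

\subsection{The line bundle $\cL$}

Each fiber $X_y$ of $p$ is projective, because its K\"ahler class $\kappa$ is rational. By Lemma~\ref{lem:cusp} and (Base), it has a Lagrangian fibration $f_y\colon X_y\to\P^n$ with class $l$. Write $c_1(f_y^*\cO_{\P^n}(1))=k_yl$.

The integer $k_y$ is locally constant. Indeed, $l$ remains of type $(1,1)$, so $f_y^*\cO_{\P^n}(1)$ extends to a line bundle $\cL$ on the family over a neighborhood of $y$. By~\eqref{cohL}, its sections extend as well, and they define morphisms $X_{y'}\to\P^n$ that deform $f_y$. A smooth connected fiber of $f_y$ deforms along. These morphisms are therefore surjective with connected fibers, and they are the $f_{y'}$. As $Y$ is connected, $k\coloneqq k_y$ is constant.

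By~\eqref{cohL} again, $\cE\coloneqq p_*\cL$ is locally free of rank $n+1$. Consider, locally on $Y$, the pairs consisting of such a line bundle $\cL$ and a trivialization of $\det(\cE)$. Any two of them are locally isomorphic, and the isomorphism is unique up to an $(n+1)$st root of unity. We add such a pair to the data defining the charts of $\cY$. This enlarges the finite isotropy groups and does not change the real cohomology. After pulling back $\cX$, $\tilde l$, and $\tilde m$, we may therefore assume that $\cL$ is defined on all of $\cX$, with
\begin{equation}\label{normL}
R^ip_*\cL=0\ \text{ for }i>0,\qquad \det(\cE)\simeq\cO_\cY,\qquad p^*\cE\to\cL\ \text{ surjective}.
\end{equation}

The next lemma says that this normalization agrees with the one that comes from the torus bundle.

\begin{lemm}\label{lem:norm}
One has $c_1(\cL)=k\tilde l$ in $H^2(\cX,\R)$.
\end{lemm}

\begin{proof}
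Set $h\coloneqq c_1(\cL)$. The class $h-k\tilde l$ vanishes on the fibers and $R^1p_*\R=0$, so $h=k\tilde l+p^*\beta$ for some $\beta\in H^2(Y,\R)$. By Proposition~\ref{prop:van}, applied with $(a,b)=(n+1,n)$, and by~\eqref{fuj},
\begin{equation}\label{first}
p_*(h^{n+1}\tilde m^n)=k^{n+1}p_*(\tilde l^{\,n+1}\tilde m^n)+(n+1)k^n\beta\int_{X_y}l^nm^n=(n+1)k^nc\,\beta .
\end{equation}
On the other hand, the bundle $p^*\cE^\vee\otimes\cL$ has a nowhere vanishing section, so its top Chern class is zero:
\[
\sum_{i=0}^{n+1}(-1)^i\,p^*c_i(\cE)\,h^{n+1-i}=0 .
\]
We multiply this relation by $\tilde m^n$ and apply $p_*$. The terms with $i\ge2$ vanish for degree reasons, and $c_1(\cE)=0$ by~\eqref{normL}. Hence $p_*(h^{n+1}\tilde m^n)=0$, and~\eqref{first} gives $\beta=0$.
\end{proof}

\subsection{The Riemann--Roch computation}

For any holomorphic line bundle $\mathscr M$ on $\cX$, one has
\begin{equation}\label{grr}
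c_1(\det Rp_*\mathscr M)=\sum_{j=0}^{2n+1}\frac1{j!}\,p_*\bigl(c_1(\mathscr M)^j\td_{2n+1-j}(T_p)\bigr)\quad\text{in }H^2(Y,\R).
\end{equation}
Indeed, $p$ is locally projective. Endow its fibers with their Ricci-flat metrics of class $\kappa$, and $\mathscr M$ with any Hermitian metric. By the curvature formula for the Quillen metric (\cite[Theorem~0.1]{bgs}), the equality~\eqref{grr} holds for the associated differential forms. That formula is local on the base and invariant under isomorphisms, so it applies over the noncompact orbifold $\cY$.

\begin{prop}\label{prop:lambda}
One has $c_1(\lambda)=0$ in $H^2(Y,\Q)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:norm} and Proposition~\ref{prop:van}, applied with $(a,b)=(j,0)$, all the terms with $j>0$ in~\eqref{grr} vanish when $\mathscr M=\cL$. Therefore,
\[
c_1(\det Rp_*\cL)=c_1(\det Rp_*\cO_\cX).
\]
The left side is zero by~\eqref{normL}. As for the right side, the form $q$ identifies $R^2p_*\cO_\cX$ with the dual of $p_*\Omega^2_{\cX/\cY}=\lambda$. Cup product gives $R^{2i}p_*\cO_\cX\simeq\lambda^{-i}$ for $0\le i\le n$, and the other direct images are zero. We obtain
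\[
0=-(1+2+\dots+n)\,c_1(\lambda)
\]
in $H^2(Y,\R)$, hence in $H^2(Y,\Q)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first deduce Theorem~\ref{thm:qa} from Proposition~\ref{prop:lambda}. We then combine it with the results of Section~\ref{sec:curves}.

\begin{proof}[Proof of Theorem~\ref{thm:qa}]
The quotient $G\backslash D$ is a smooth Zariski open subset of its Baily--Borel compactification $Y^*$, a normal projective variety to which a power of $\lambda$ extends as an ample line bundle (\cite{bb}).

Let $\delta\in\Delta_l\smallsetminus S$ and write $\delta=\delta_S+\delta_T$, with $\delta_S\in S$ and $0\ne\delta_T\in T$. Since $\delta_S$ is orthogonal to $l$, we have $q(\delta_S)\le0$. If $\delta^\perp$ meets $D$, we therefore have
\begin{equation}\label{proj}
-C\le q(\delta_T)<0 .
\end{equation}
The vectors $\delta_T$ lie in a fixed lattice, so those satisfying~\eqref{proj} form finitely many $G$-orbits. Thus $Y$ is the complement in $G\backslash D$ of finitely many Heegner divisors, and it is Zariski open.

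Let $\overline Y\to Y^*$ be a resolution of singularities obtained by blowing up a subscheme supported on the boundary. It carries an ample line bundle $A$ whose restriction to $G\backslash D$ is a positive power of $\lambda$. The kernel of $H^2(\overline Y,\Q)\to H^2(Y,\Q)$ is spanned by the classes of the prime divisors contained in $\overline Y\smallsetminus Y$. By Proposition~\ref{prop:lambda}, there are therefore a positive integer $e$ and a divisor $F$ supported on $\overline Y\smallsetminus Y$ such that $A^e$ and $\cO_{\overline Y}(F)$ have the same rational first Chern class. The line bundle $\cO_{\overline Y}(F)$ is then ample, and it is trivial on $Y$. So $\cO_Y$ is ample, which means that $Y$ is quasi-affine.

If $\dim(D)\ge3$, the group $G$ has Kazhdan's property (T), hence finite abelianization. Since $\pi_1(\overline Y)$ is a quotient of $G$, we get $b_1(\overline Y)=0$. The line bundle $A^e(-F)$ is then torsion, so a positive power of $\lambda$ has a nowhere vanishing algebraic section over $Y$. This section is the required modular form.
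\end{proof}

The two remaining proofs use the following construction. Let $f$ be a Lagrangian fibration with class $l$ and set $V\coloneqq V(f)$. Choose $m_0\in\Lambda$ with $q(l,m_0)\ne0$ and set $S\coloneqq V\oplus\Q m_0$. This space is nondegenerate, of signature $(1,\rho(f))$, and
\begin{equation}\label{ST}
S\cap l^\perp=V,\qquad V^\perp=T\oplus\Q l,\qquad\dim(D)=b_2-\rho(f)-3 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Choose a marking over the universal cover $\widetilde Z$ of $Z$. Let $\sigma_z$ be the period of the fiber over $z\in\widetilde Z$, and let $\tau_z$ be its image in the period domain of the lattice $l^\perp/\Z l$.

Assume first $b_2\ge5$. By~\eqref{bound}, the hyperplanes $\delta^\perp$, for $\delta\in\Delta_l$, form a locally finite family in that period domain. Lemma~\ref{lem:V} then gives $V(f_{z'})\subset V(f_z)$ for $z'$ close to $z$. These spaces have the same dimension, so $V\coloneqq V(f_z)$ does not depend on $z$. Define $S$ and $T$ as above and identify $T$ with $V^\perp/\Q l$. The points $\tau_z$ lie in one component $D$ of the period domain of $T$. They lie in $D^\circ$, because by Lemma~\ref{lem:V}, any $\delta\in\Delta_l$ orthogonal to $\tau_z$ belongs to $V$.

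The group $\pi_1(Z)$ fixes $l$ and preserves $V$. It acts on $V^\perp/\Q l$ by isometries that preserve a lattice, so a subgroup of finite index acts through $G$. On the corresponding finite \'etale cover $Z'\to Z$, we obtain a holomorphic map
\[
\tau\colon Z'\longrightarrow Y ,
\]
and $\tau^*\lambda$ is isomorphic to the pullback of $\pi_*\Omega^2_{\cX/Z}$. Since $H^2(Z,\Q)$ injects into $H^2(Z',\Q)$, the first assertion follows from Theorem~\ref{thm:qa}. If $Z$ is compact, the map $\tau$ is constant because $Y$ is quasi-affine, so $\tau_z$ is independent of $z$.

If $b_2\le4$, the existence of $l$ forces $b_2=4$. The period domain of $l^\perp/\Z l$ is then finite, so $\tau_z$ is again independent of $z$. The line bundle $\pi_*\Omega^2_{\cX/Z}$ is flat in this case, and its rational first Chern class vanishes.

Finally, assume that $Z$ is compact and let $\omega\in\Lambda$ be the class of a relatively ample line bundle. Since $q(\omega,l)>0$, the equation $q(\omega,\sigma_z)=0$ determines $\sigma_z$ from $\tau_z$. The period map is therefore constant, and $\pi$ is locally trivial by the local Torelli theorem.
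\end{proof}

Corollary~\ref{cor:irr} follows from Theorem~\ref{thm:family} and Lemma~\ref{lem:irr}.

\begin{proof}[Proof of Theorem~\ref{thm:defo}]
If $b_2(X)=4$, we only need a projective deformation. The fibration deforms over the locus where $l$ remains of type $(1,1)$ (\cite{mat3}), and projective manifolds are dense in that locus (\cite{huy}). We may thus assume $b_2(X)\ge5$.

Replace the fibration by a deformation $f$ for which $\rho(f)$ is maximal, and let $V$, $S$, and $T$ be as in~\eqref{ST}. We choose the component $D$ as in Section~\ref{sec:twist} and claim that $D^\circ=D$.

Otherwise, some $\sigma\in D$ is orthogonal to a class $\delta\in\Delta_l\smallsetminus S$. Take a very general $\kappa'$ such that $(\sigma,\kappa')\in\Omega_l$. This pair is on no wall, so by Lemma~\ref{lem:cusp}, it defines a deformation $g$ of $f$. The space $V$ is spanned by $l$ and elements of $\Delta_l$, and it is orthogonal to $\sigma$. Lemma~\ref{lem:V} gives $V(g)\supset V\oplus\Q\delta$, which contradicts the maximality of $\rho(f)$.

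By Theorem~\ref{thm:qa}, the variety $G\backslash D$ is therefore quasi-affine. Its boundary in the normal projective variety $Y^*$ has dimension at most $1$. If $\dim(D)\ge3$, every regular function on $G\backslash D$ extends to $Y^*$ and is constant, which is absurd. Hence $\dim(D)\le2$, and~\eqref{ST} gives $\rho(f)\ge b_2(X)-5$.

Let now $f'$ be any member of the family over $Y$ constructed in Section~\ref{sec:constr}. It is a projective deformation of $f$, and $V(f')=V$ by Lemma~\ref{lem:V}. If $b_2(X)\ge7$, we have $\rho(f')\ge2$, and $f'$ has a reducible fiber by Lemma~\ref{lem:irr}.
\end{proof}

\section{Further results}\label{sec:further}

\subsection{Small values of $b_2$}

When $b_2\in\{5,6\}$, the proof of Theorem~\ref{thm:defo} still produces a reducible fiber, unless the form $q$ is split over $\Q$.

\begin{prop}
Assume $b_2(X)\in\{5,6\}$ and that $H^2(X,\Q)$ has no totally isotropic subspace of dimension $b_2(X)-3$. Every Lagrangian fibration on $X$ has a projective deformation with a reducible fiber.
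\end{prop}

\begin{proof}
With the notation of the proof of Theorem~\ref{thm:defo}, we must exclude the case $\rho(f)=1$. In that case, $S$ is a hyperbolic plane, $\dim(D)=b_2(X)-4$, and $T$ has no totally isotropic subspace of dimension $\dim(D)$. The variety $G\backslash D$ is then either a complete curve or the complement of a finite set in a normal projective surface. Neither is quasi-affine.
\end{proof}

In the split cases, $G\backslash D$ is, up to finite covers, a modular curve or a product of two modular curves. It is affine, and our method does not decide whether reducible fibers occur.

\subsection{Lattice-polarized families}

Theorem~\ref{thm:qa} also applies to families in which the isotropic class is not nef. Its hypothesis on $S$ is automatic in rank at least $5$, by Meyer's theorem.

\begin{coro}
Let $\pi\colon\cX\to Z$ be a nonisotrivial family of \hk\ manifolds with $b_2\ge5$ over a compact connected complex manifold. Let $M\subset R^2\pi_*\Z$ be a constant sublattice of signature $(1,r)$, consisting of classes of type $(1,1)$, and let $l\in M$ be a nonzero isotropic class. Some fiber of $\pi$ carries a primitive MBM class $\delta\notin M_\Q$ of type $(1,1)$ with
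\[
q(\delta,l)=0\qquad\text{and}\qquad|\disc(M\oplus\Z\delta)|\le C\,|\disc(M)| ,
\]
where $C$ is the constant in~\eqref{bound}.
\end{coro}

\begin{proof}
Take $S\coloneqq M_\Q$. A finite cover of $Z$ has a nonconstant period map to $G\backslash D$, whose image cannot lie in the quasi-affine variety $Y$. Some period is thus orthogonal to a class $\delta\in\Delta_l\smallsetminus S$. The ratio of the two discriminants is $q(\delta_T)$, and we conclude by~\eqref{proj}.
\end{proof}

For K3 surfaces, one can take $C=2$, and this is the bound of \cite[Theorem~1.4]{bkps}. A polarization alone spans no isotropic class, but the statement on polarized K3 surfaces recalled in the introduction is also a special case of our results.

\begin{exam}
Consider a complete family of polarized K3 surfaces $(\Sigma_z,H_z)$ such that all the curves in all the linear systems $|H_z|$ are integral. The relative compactified Jacobians over $|H_z|$ form a polarized family of Lagrangian fibrations (\cite{muk}), and their fibers are irreducible by \cite{aik}. This family is isotrivial by Corollary~\ref{cor:irr}. Its members have the same rational transcendental Hodge structures as the surfaces $\Sigma_z$, so the family of surfaces is isotrivial too.
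\end{exam}

\end{document}
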